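\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\usepackage{fullpage}

\def\M{{\mathcal{M}}}
\def\oM{\overline{\mathcal{M}}}
\def\Om{{\Omega}}
\def\oOm{\overline{\Omega}}
\def\cO{{\mathcal{O}}}
\def\cZ{{\mathcal{Z}}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\ts{\widetilde{s}}
\def\Aut{{\rm Aut}}
\def\Rat{{\rm Rat}}
\def\sskip{\vspace{4pt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\baselineskip=17pt

\title{A SHORT PROOF OF SAUVAGET'S THEOREM ON SEGRE CLASSES OF SPACES OF DIFFERENTIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sauvaget proved that the rescaled Segre classes of moduli spaces of $k$-differentials converge, as $k$ grows, when one cone angle is at most $4\pi$ and the others are less than $\pi$. The limit is piecewise polynomial in the angles and extends the exponential of the Weil--Petersson class. We give a short proof of this theorem and of the recursion that computes the limit. The original argument marks all the zeros of a differential and relies on the boundary theory of strata. We leave the zeros unmarked, so that the conditions on the differential remain linear. The Riemann--Roch formula then determines the boundary terms of the recursion, and one binomial equation gives their multiplicities.
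\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Cones of differentials} Fix integers $g\geq 0$ and $n\geq 1$ with $2g-2+n>0$. A vector $a\in\RR^n$ records cone angles $2\pi a_1,\ldots,2\pi a_n$, and $|a|$ is the sum of its coordinates. We work on the polytope
\begin{equation}
D_{g,n}\coloneqq\left\{a\in[0,1/2]^{n-1}\times[0,2]\ :\ |a|\leq 2g-2+n\right\}.
\end{equation}
The domain $\Delta_{g,n}^{\leq 2}$ of~\cite{Sau24} is the subset where $|a|<2g-2+n$ and $a_i<1/2$ for $i<n$. We call a pair $(a,k)$ {\em admissible} if $a\in D_{g,n}$, $k\geq 4$ is an integer, $ka$ is integral, and $|a|<n$ when $g=1$. Such a pair defines a line bundle
\begin{equation}
L\coloneqq\omega_{\log}^{\otimes k}\left(-ka_1x_1-\cdots-ka_nx_n\right),\qquad \omega_{\log}=\omega(x_1+\cdots+x_n),
\end{equation}
on the universal curve $f\colon\mathcal{C}\to\oM_{g,n}$. Its degree $k(2g-2+n-|a|)$ is non-negative. It is positive if $g=1$, and at least $k(2g-3)\geq 2g$ if $g\geq2$. Hence the spaces $H^0(C,L)$ form a vector bundle $\Om_{g,n}(a,k)$ over $\M_{g,n}$, of rank $r=\deg L+1-g\geq1$. Let $\oOm_{g,n}(a,k)$ be its closure in the vector bundle $E=f_*\omega_{\log}^{\otimes k}$. The Segre classes of this cone are
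\begin{equation}\label{for:segre}
s_{g,n,d}(a,k)\coloneqq p_*\,\xi^{r-1+d}\in H^{2d}(\oM_{g,n},\QQ),
\end{equation}
where $p\colon\PP\oOm_{g,n}(a,k)\to\oM_{g,n}$ is the projection and $\xi=c_1(\cO(1))$. As in~\cite[Section~4]{Sau24}, we extend this definition to all $a\in\Delta^{\leq2}_{g,n}$ by replacing $a$ with $\lfloor ka\rfloor/k$. The rounded pair is always admissible.

\subsection{The theorem} In~\cite{Sau24} the result is phrased in terms of two differential forms. We translate them into cohomology classes by the same two results as that paper.

\sskip

First, on a compactified stratum of $k$-differentials of finite area, the powers of the curvature form of the dual area metric represent the powers of $\xi$~\cite[Theorem~1.4]{CMZ}. This identifies the classes defined by the area metric with~\eqref{for:segre}. If some $a_i$ vanishes, then the area is infinite and~\eqref{for:segre} serves as the definition.

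\sskip

Second, if all $a_i$ are less than $1$, then the Weil--Petersson form $\omega_{g,n}(a)$ extends to Hassett's space of stable curves with weights $1-a_i$~\cite{Has}. Its class there is
\begin{equation}\label{for:WP}
2\pi^2f'_*\left(\Big(c_1(\omega_{f'})+\sum_{i=1}^n(1-a_i)[x_i]\Big)^2\right),
\end{equation}
where $f'$ is the universal weighted curve~\cite[Section~2.6]{AMN}. We write $[\omega_{g,n}(a)]$ for the pull-back of this class to $\oM_{g,n}$.

\begin{theorem}[{\cite[Theorem~1.4]{Sau24}}]\label{th:main1}
For every $d\geq0$, the functions $k^{-2d}s_{g,n,d}(\cdot,k)$ converge uniformly on $\Delta_{g,n}^{\leq2}$, with error $O(1/k)$. The limit $s_{g,n,d}$ is continuous and piecewise polynomial of degree at most $2d$. Its coefficients are tautological classes, which Theorem~\ref{th:main2} computes. If $a_n<1$, then
\begin{equation}
\sum_{d\geq0}s_{g,n,d}(a)=\exp\left(-\frac{[\omega_{g,n}(a)]}{4\pi^2}\right).
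\end{equation}
\end{theorem}

\subsection{Earlier proofs} We know of two approaches to this statement.

\subsubsection*{Through strata of differentials} Sauvaget raises the order of the differential at $x_n$ one unit at a time. To describe one step, he marks the $\deg L$ remaining zeros and applies a relation on the resulting stratum~\cite[Theorem~2.7]{Sau20}. This relation is indexed by bi-colored graphs and rests on the global residue condition of~\cite{BCGGM}. A case analysis determines the graphs that survive when the zeros are forgotten, and each term is then pushed forward~\cite[Lemma~3.1 and Proposition~3.2]{Sau24}.

\subsubsection*{Through arbitrary angles} Tan--Wang--Zhang~\cite{TWZ} have recently obtained much more general results. They prove the convergence of the curvature forms themselves for all angles, and express the limiting classes as sums over stable graphs by means of a quadratic minimization on the dual graph. Their results also include a uniform first-order error estimate and, in genus $0$, a formula at finite $k$ (Theorems~1.1, 2.1, 10.6 and~13.1 there).

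\subsection{Strategy of the proof} We keep Sauvaget's outline: the Grothendieck--Riemann--Roch formula for small angles, a one-step relation, and Riemann sums. Our contribution is a direct proof of the one-step relation (Proposition~\ref{pr:main}), which is where the difficulty lies.

\sskip

Suppose that a limit differential vanishes on a subcurve $Z$ through $x_n$. The only information that we retain about $Z$ is that the number of zeros tending to it is non-negative. This imposes linear conditions on the rest of the curve, and the Riemann--Roch formula shows that they define a divisor only if $Z$ is a smooth rational curve with one or two nodes. We never need to describe the whole closure. Thus no marked zeros, level graphs or residue conditions appear, and we use no result of~\cite{Sau20,Sau24,TWZ}. Convergence and piecewise polynomiality then follow together from an induction on $d$, with no enumeration of graphs.

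\sskip

The local tools are standard. Twisting by components of a singular fiber, and binomial equations between smoothing parameters, are familiar from~\cite{FP,BCGGM,HS}. Evaluation sections were analyzed directly for double zeros in~\cite{KSZ}, and a one-step relation over curves with rational tails is derived from~\cite{BCGGM} in~\cite{GT}. We do not revisit the applications to volumes and to Mirzakhani's recursion in~\cite[Section~5]{Sau24}.

\section{The recursion for the limit}\label{sec:rec}

This section states the formulas that determine $s_{g,n,d}$. They are established in Section~\ref{sec:limit}.

\subsection{Rational graphs} Let $\Rat_{g,n}$ be the set of stable graphs $\Gamma$ of genus $g$ with $n$ legs and $e\in\{1,2\}$ edges, in which the leg $n$ lies on a vertex of genus $0$ and every edge joins this {\em central} vertex to another, {\em outer}, vertex. If $I$ is the set of legs on the central vertex, we put
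\begin{equation}
c_\Gamma(a)\coloneqq 2-e+\sum_{i\in I}(a_i-1).
\end{equation}
We have $c_\Gamma\leq 3-e$ on $D_{g,n}$. This is why the graphs with $e\geq 3$, which are allowed in~\cite{Sau24}, can be omitted.

\sskip

Given positive numbers $b=(b_1,\ldots,b_e)$ on the edges, let $b(v)$ be the list of the $a_i$ and $b_j$ at an outer vertex $v$, with the largest $b_j$ placed last. We set
\begin{equation}
\Delta_\Gamma(a)\coloneqq\left\{b\in\RR_{>0}^e\ :\ |b|=c_\Gamma(a),\ \text{ and }\ |b(v)|\leq 2g(v)-2+n(v)\text{ for all outer }v\right\}.
\end{equation}
By the bound on $c_\Gamma$, each $b(v)$ then lies in $D_{g(v),n(v)}$. If $e=1$, this set is empty or a point, and $db$ is the counting measure. If $e=2$, it is an interval, and $db=db_1$. For an admissible pair, $\Delta_\Gamma(a,k)$ is the subset where $kb$ is integral.

\subsection{Statement of the recursion} Let $\zeta_\Gamma$ be the gluing morphism of $\Gamma$. In the formulas below the central vertex carries the class $1$. Let $\delta_{i,n}$ be the divisor of curves having a rational tail marked by exactly $x_i$ and $x_n$. With $x^+=\max(x,0)$, we put
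\begin{equation}
\kappa(a)\coloneqq\kappa_1-\sum_{i=1}^na_i^2\psi_i+\sum_{i<n}\left((a_i+a_n-1)^+\right)^2\delta_{i,n}.
\end{equation}
The words ``piecewise polynomial'' always refer to a finite subdivision into rational polytopes.

\begin{theorem}[{compare~\cite[Theorem~2.4]{Sau24}}]\label{th:main2}
There are continuous piecewise polynomial functions $s_{g,n,d}\colon D_{g,n}\to H^{2d}(\oM_{g,n},\RR)$, of degree at most $2d$ and with tautological coefficients, such that
\begin{equation}\label{for:rate}
k^{-2d}s_{g,n,d}(a,k)=s_{g,n,d}(a)+O(1/k)
\end{equation}
uniformly over admissible pairs. Their sum $s_{g,n}=\sum_{d\geq 0} s_{g,n,d}$ satisfies
\begin{align}
s_{g,n}(a)&=\exp\left(-\kappa(a)/2\right)\qquad\text{if }a_n\leq1,\label{for:small}\\
\frac{\partial s_{g,n}}{\partial a_n}&=a_n\psi_ns_{g,n}-\sum_{\Gamma\in\Rat_{g,n}}\int_{\Delta_\Gamma(a)}\frac{b_1\cdots b_e}{|\Aut(\Gamma)|}\,\zeta_{\Gamma*}\Big(\bigotimes_{v\text{ outer}}s_{g(v),n(v)}(b(v))\Big)\,db.\label{for:der}
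\end{align}
\end{theorem}

The part of the right side of~\eqref{for:der} lying in $H^{2d}$ involves only classes $s_{g',n',d'}$ with $d'<d$. So these formulas compute all the $s_{g,n,d}$ by successive integrations.

\section{Raising the order at one marking}\label{sec:step}

Here we prove the exact analogue of~\eqref{for:der} at fixed $k$. Throughout, $(a,k)$ is admissible, and we call $m_i=ka_i$ the {\em weight} of $x_i$. We abbreviate $\Om_{g,n}(a,k)$ to $\Om$. The order of a differential at a point is always its order as a section of $L$.

\subsection{Line bundles on nodal curves} If a connected subcurve $W$ of a stable curve $C$ has arithmetic genus $h$ and meets the rest of $C$ in $e$ nodes, then
\begin{equation}\label{for:deg}
\deg L|_W=k(2h-2+e)+\sum_{x_i\in W}(k-m_i).
\end{equation}
By stability, $L$ has non-negative degree on any component whose weights are all at most $k/2$.

\sskip

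We recall a classical consequence of Serre duality, valid for any line bundle $M$ on $C$.
\begin{itemize}
\item[(D)] {\em If $H^1(C,M)\neq0$, then some connected subcurve $W$ satisfies $\deg M|_W\leq2g(W)-2$, with $M|_W\simeq\omega_W$ in case of equality.}
\end{itemize}
Indeed, take a non-zero map $M\to\omega_C$, and let $W$ be a connected component of its support. The map vanishes where $W$ meets the rest of $C$. It therefore induces a map $M|_W\to\omega_W$ that is non-zero on every component of $W$.

\begin{lemma}\label{lem:van}
Assume that $L$ has non-negative degree on the component of $C$ containing $x_n$. If $m_n<2k$, or if $C$ is general in a boundary divisor, then $H^1(C,L)=0$.
\end{lemma}

\begin{proof}
Otherwise, let $W$ be given by (D), and let $h$ be its genus. The degree of $L$ is non-negative on every component, so $h\geq1$. Since $\deg L>2g-2$, we have $W\neq C$. Now~\eqref{for:deg} gives $\deg L|_W\geq k(2h-2)$, with equality only if $W$ is attached at a single node $q$, its only marking is $x_n$, and $m_n=2k$. By (D) we are in this case, with $h=1$ and $L|_W\simeq\omega_W$. But if $C$ is general in a boundary divisor, then $W$ is smooth and $L|_W\simeq\cO_W(kq-kx_n)$ is non-trivial.
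\end{proof}

For a connected subcurve $Z\subsetneq C$, we write $Y$ for the union of the other components, and $q_1,\ldots,q_e$ for the points of $Y\cap Z$. In a deformation of $C$, the node $q_j$ has local equation $z_jw_j=t_j$, where $z_j$ is a coordinate on $Y$ and $w_j$ is a coordinate on $Z$.

\begin{lemma}\label{lem:arc}
Let $(C,\eta)$, with $\eta\neq0$, be the limit of a holomorphic arc in $\Om$. Let $Z$ be a maximal connected subcurve on which $\eta$ vanishes identically, and let $o_j\geq1$ be the order of $\eta|_Y$ at $q_j$. Then
$$\deg L|_Z+o_1+\cdots+o_e\geq0.$$
If equality holds and $Z$ is irreducible, then all the functions $t_j^{o_j}$ vanish to the same order along the arc.
\end{lemma}

\begin{proof}
The family of curves over the arc is a normal surface, and the differentials form a section of $L$ on it, still denoted $\eta$. Let $F$ be the connected component of its zero divisor that contains $Z$. After shrinking the arc, $F$ meets $C$ only along $Z$. The bundle $\cO(F)$ has degree $\deg L|_Z$ on $Z$ and degree $\sum o_j$ on $Y$. The total equals the degree of $F$ on a smooth fiber, which is non-negative.

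If the total is zero and $Z$ is irreducible, then $F=cZ$ for some integer $c$. Let $\ell_j$ be the order of $t_j$ along the arc. Near $q_j$ the divisor of $z_j$ is $\ell_jZ$, so $\eta^{\ell_j}/z_j^{c}$ has neither zeros nor poles. Restricting to $Y$ gives $\ell_jo_j=c$.
\end{proof}

\subsection{The divisor of the leading coefficient} For the rest of this section we put $a'=a+(0,\ldots,0,1/k)$ and assume that $(a',k)$ is admissible too. Thus $m_n<2k$, $r\geq2$ and $\deg L\geq2g$. We first check that the complement of a subcurve through $x_n$ inherits admissible weights.

\begin{lemma}\label{lem:outer}
Let $Z\subsetneq C$ be a connected subcurve containing $x_n$. Let $\beta_1,\ldots,\beta_e$ be positive integers that either all equal $1$, or have sum $-\deg L|_Z$. Put $L_\beta=L|_Y(-\sum\beta_jq_j)$. Let $Y'$ be a connected component of $Y$ on which $L_\beta$ has non-negative degree. Then $L_\beta|_{Y'}$ is the line bundle of an admissible pair with weights less than $2k$, and its degree is at least $2g(Y')$.
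\end{lemma}

\begin{proof}
The weights on $Y'$ are the $m_i$ and the $\beta_j$, and we place the largest $\beta_j$ last. If $\sum\beta_j=-\deg L|_Z$, then~\eqref{for:deg} shows that $Z$ has genus $0$, and that either $e=1$ and $\beta_1<2k$, or $e=2$ and $\beta_1+\beta_2<k$. In the case $e=1$, the curve $Y'=Y$ has genus $g$ and $\deg L_\beta=\deg L$, so we are done. In all remaining cases the last weight is at most $k-2$ and the others are at most $k/2$. The degree is then at least $k(2g(Y')-2)+2$, which is at least $2g(Y')$ when $g(Y')\geq1$.
\end{proof}

Let $\Gamma\in\Rat_{g,n}$, $b\in\Delta_\Gamma(a,k)$ and $\beta=kb$. Let $C$ have dual graph $\Gamma$ and central component $Z$. The conditions on $b$ say that $\sum\beta_j=-\deg L|_Z$ and that $L_\beta$ has non-negative degree on the outer components. We define $B_{\Gamma,b}\subset E$ as the closure of the set of pairs $(C,\eta)$, for such curves $C$, with
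$$\eta|_Z=0\qquad\text{and}\qquad\eta|_Y\in H^0(Y,L_\beta).$$
By Lemma~\ref{lem:outer}, $L_\beta$ has no $H^1$ and no base points. So $B_{\Gamma,b}$ is irreducible, and its general member has order exactly $\beta_j$ at $q_j$.

\sskip

Every $\eta\in\oOm$ is a section of $L$, because this is a closed condition. The fiber of $L$ at $x_n$ is the $m_n$-th power of the cotangent line. Hence $\sigma(\eta)=\eta(x_n)$ defines a section of a line bundle of class $\xi+m_n\psi_n$ on $\PP\oOm$.

\begin{proposition}\label{pr:main}
The divisor of $\sigma$ is
\begin{equation}\label{for:div}
[\PP\oOm_{g,n}(a',k)]+\sum_{(\Gamma,b)}k^e\,b_1\cdots b_e\,[\PP B_{\Gamma,b}],
\end{equation}
where the sum runs over isomorphism classes of pairs with $\Gamma\in\Rat_{g,n}$ and $b\in\Delta_\Gamma(a,k)$.
\end{proposition}

\begin{proof}
Over $\M_{g,n}$, the map $\sigma$ is a surjection of vector bundles with kernel $\Om_{g,n}(a',k)$. This gives the first term.

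\sskip

\noindent{\em Step 1: the possible boundary components.} Let $(C,\eta)$ be a general point of a component $B$ of the divisor lying over the boundary.

Suppose that $\eta$ is not identically zero on the component containing $x_n$. Then $L$ and $L(-x_n)$ both have non-negative degree there. Lemma~\ref{lem:van} gives $h^0(C,L)=r$, so $B$ must dominate a boundary divisor. The lemma then applies to $L(-x_n)$ as well, and $\eta$ lies in a space of dimension $r-1$. Thus $B$ has codimension at least $2$, a contradiction.

So $x_n$ lies on a subcurve $Z$ as in Lemma~\ref{lem:arc}, of some genus $h$. If $\deg L|_Z+e\geq0$, we take all $\beta_j$ equal to $1$. Otherwise, that lemma allows us to choose $1\leq\beta_j\leq o_j$ with sum $-\deg L|_Z$. In both cases $\eta|_Y$ is a section of $L_\beta$, and
$$\nu\coloneqq\deg L|_Z+\beta_1+\cdots+\beta_e\geq0.$$
The bundle $L_\beta$ has non-negative degree on every component of $Y$. Indeed, those meeting $Z$ carry a non-zero section, and the others have weights at most $k/2$. Lemmas~\ref{lem:outer} and~\ref{lem:van} give $H^1(Y,L_\beta)=0$. Since $\chi(\cO_Y)=h-g+e$, we obtain
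\begin{equation}\label{for:RR}
h^0(Y,L_\beta)=r-1-\nu+h+e.
\end{equation}
If $C$ has $\delta$ nodes, then the curves with its dual graph have codimension $\delta$. Therefore
$$1={\rm codim}\,B\geq1+(\delta-e)+(\nu-h).$$
If $h\geq1$, then $\deg L|_Z>k(2h-2)$ by~\eqref{for:deg}, so $\nu\geq2h>h$, which is impossible. Hence $h=\nu=0$ and $\delta=e$. In particular $\deg L|_Z<0$, so $e\leq2$. The dual graph $\Gamma$ of $C$ thus lies in $\Rat_{g,n}$, the vector $b=\beta/k$ lies in $\Delta_\Gamma(a,k)$, and $B\subset\PP B_{\Gamma,b}$. The dimensions agree by~\eqref{for:RR}, so $B=\PP B_{\Gamma,b}$.

\sskip

\noindent{\em Step 2: a local model.} Conversely, fix $(\Gamma,b)$ and a general point $(C,\eta)$ of $B_{\Gamma,b}$. Let $U$ be the base of a versal deformation of $C$, on which the $t_j$ are part of a coordinate system. We set
$$T=U\quad\text{if }e=1,\qquad T=\left\{t_2^{\beta_2}=\lambda t_1^{\beta_1}\right\}\subset U\times\CC^*\quad\text{if }e=2.$$
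The singular curves lie over $T_0=\{t_1=0\}\subset T$. The complement of $T_0$ is dense, and it is isomorphic to the locus of smooth curves in $U$. On the family of curves over $T$, consider the functions
$$z_j^{\beta_j}\ \text{ near }q_j,\qquad t_1^{\beta_1}\ \text{ near the rest of }Z,\qquad 1\ \text{ near the rest of }Y.$$
They differ by units on overlaps, so they define an effective Cartier divisor $\cZ$. Put $M=L(-\cZ)$.

On a singular fiber we have $M|_Y=L_\beta$. Hence $M|_Z$ has degree $0$ and is trivial. Every connected subcurve $W$ satisfies $\deg M|_W\geq2g(W)$. For the whole fiber this is the inequality $\deg L\geq 2g$. A proper subcurve is a tree of smooth components, to which Lemma~\ref{lem:outer} applies. By (D), $G=f_*M$ is a vector bundle on $T$ with fibers $H^0(M)$.

On a singular fiber, the natural map $G\to E$ restricts a section to $Y$ and extends it by zero. This map is injective because $M|_Z$ is trivial. So $G$ is a sub-bundle of the pull-back of $E$, and it equals $\Om$ over $T\setminus T_0$. We get a birational morphism $\Phi\colon G\to\oOm|_U$.

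If $e=1$, every section of $L_\beta$ extends to a section of $M$. If $e=2$, let $u_j$ be its coefficient of $z_j^{\beta_j}$ at $q_j$. We have $z_1^{\beta_1}=t_1^{\beta_1}w_1^{-\beta_1}$ and $z_2^{\beta_2}=\lambda t_1^{\beta_1}w_2^{-\beta_2}$. So the section extends if and only if $\lambda u_2=\gamma u_1$, where $\gamma\neq0$ is the ratio of the leading coefficients of a generator of $L|_Z(\beta_1q_1+\beta_2q_2)$. A general section satisfies this for exactly one $\lambda\in\CC^*$. In both cases, $\Phi$ maps the divisor $G|_{T_0}$ birationally onto the branch of $B_{\Gamma,b}$ through $(C,\eta)$.

\sskip

\noindent{\em Step 3: the multiplicity.} A general point of $G|_{T_0}$ is a section of $M$ with no zero on $Z$. Near such a point, $\Phi^*\sigma$ is $t_1^{\beta_1}$ times a unit. Its order along $G|_{T_0}$ is $\beta_1$ if $e=1$. If $e=2$, the order is
$$\dim\CC[t_1,t_2]\big/\big(t_1^{\beta_1},\,t_2^{\beta_2}-\lambda t_1^{\beta_1}\big)=\beta_1\beta_2.$$
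By the projection formula~\cite[Proposition~2.3]{Ful}, this is the order of $\sigma$ along $B_{\Gamma,b}$, provided that $\Phi$ is proper over a neighborhood of $(C,\eta)$.

If $e=1$, then $\Phi$ is a closed embedding. If $e=2$, then $G$ is closed in $E|_U\times\CC^*$. It suffices to see that its closure in $E|_U\times\PP^1$ has no point above $(C,\eta)$ with $\lambda=0$ or $\infty$. Such a point would be the limit of an arc in $\Om$. But Lemma~\ref{lem:arc} shows that $\lambda=t_2^{\beta_2}/t_1^{\beta_1}$ has a finite non-zero limit along this arc.
\end{proof}

\subsection{The discrete recursion} We set $\ts_{g,n}(a,k)\coloneqq\sum_{d\geq0}k^{-2d}s_{g,n,d}(a,k)$.

\sskip

The cone $B_{\Gamma,b}$ is the image under gluing of the product of the cones $\oOm_{g(v),n(v)}(b(v),k)$ and the moduli space of the central vertex. The gluing map has degree $|\Aut(\Gamma,b)|$, and the product has rank $r-1+e$ by~\eqref{for:RR}. The total Segre class of the product is the product of the total Segre classes. Indeed, each factor is the birational image of a vector bundle on a modification of its base, obtained by taking a closure in a Grassmann bundle, and the Whitney formula applies to these bundles.

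\sskip

The class of~\eqref{for:div} is $\xi+ka_n\psi_n$. We multiply this identity by $k^{1-2d}\xi^{r-2+d}$, apply $p_*$, and sum over $d$. The result is
\begin{multline}\label{for:step}
k\left(\ts_{g,n}(a',k)-\ts_{g,n}(a,k)\right)=a_n\psi_n\ts_{g,n}(a,k)\\
-\sum_{\Gamma\in\Rat_{g,n}}\frac{1}{k^{e-1}}\sum_{b\in\Delta_\Gamma(a,k)}\frac{b_1\cdots b_e}{|\Aut(\Gamma)|}\,\zeta_{\Gamma*}\Big(\bigotimes_{v\text{ outer}}\ts_{g(v),n(v)}(b(v),k)\Big).
\end{multline}

\section{Passage to the limit}\label{sec:limit}

We now prove Theorems~\ref{th:main2} and~\ref{th:main1}. All error terms are uniform over admissible pairs, for fixed $g$ and $n$.

\subsection{Angles up to $2\pi$}\label{ssec:small} Let $(a,k)$ be admissible with $a_n\leq1$, and put $b_i=(a_i+a_n-1)^+\leq1/2$ for $i<n$. By~\eqref{for:deg}, a component on which $L$ has negative degree is a rational tail marked by exactly $x_i$ and $x_n$, and this degree is $-kb_i$. Let $\cZ_i\subset\mathcal{C}$ be the divisor swept out by the tails with these two markings, and set
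$$M=L\Big(-\sum_{i<n}kb_i\cZ_i\Big).$$
On a curve with no tail of negative degree we have $M=L$. On a curve $Y\cup Z$ with such a tail $Z$, the bundle $M$ is trivial on $Z$, and on $Y$ it is the bundle of an admissible pair with weights at most $k/2$. In both cases $H^1(M)=0$ by Lemma~\ref{lem:van}, and $H^0(M)$ injects into the fiber of $E$. Hence $\oOm_{g,n}(a,k)$ is the vector bundle $f_*M$.

\sskip

The classes $\ell_0=c_1(L)/k$ and $\ell=c_1(M)/k$ are combinations of fixed classes with bounded coefficients depending only on $a$. The Grothendieck--Riemann--Roch formula ${\rm ch}(f_*M)=f_*(\exp(k\ell)\,{\rm Td}_f)$ therefore gives
$${\rm ch}_1=\frac{k^2}{2}f_*(\ell^2)+O(k),\qquad{\rm ch}_j=O(k^{j+1}).$$
We have $f_*(\ell_0^2)=\kappa_1-\sum a_i^2\psi_i$ and $\ell^2=\ell_0^2-(\ell+\ell_0)\sum b_i[\cZ_i]$. If $b_i>0$, then $\ell+\ell_0$ has degree $-b_i$ on the tails in $\cZ_i$. Hence $f_*(\ell^2)=\kappa(a)$. The total Segre class of a vector bundle is $\exp\big(\sum_{j\geq1}(-1)^j(j-1)!\,{\rm ch}_j\big)$, and $k^{-2j}{\rm ch}_j=O(1/k)$ for $j\geq2$. So
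\begin{equation}\label{for:initial}
\ts_{g,n}(a,k)=\exp\left(-\kappa(a)/2\right)+O(1/k)\qquad\text{if }a_n\leq1.
\end{equation}

\subsection{Summation of the recursion} We construct $s_{g,n,d}$ and prove~\eqref{for:rate} by induction on $d$, for all $(g,n)$ at once. For $d=0$ both sides of~\eqref{for:rate} equal $1$. Let $d\geq1$, and let $R_d(a)$ be the part of the right side of~\eqref{for:der} lying in $H^{2d}$. It is defined by the induction hypothesis.

\sskip

We claim that $R_d$ is continuous and piecewise polynomial of degree at most $2d-1$, with tautological coefficients. This is clear for $a_n\psi_ns_{g,n,d-1}$. The integrand attached to $\Gamma$ is continuous and piecewise polynomial in $(a,b)$, of degree at most $e+2(d-e)=2d-e$. If $\Gamma$ has a single outer vertex, then the inequality at this vertex is $|a|\leq2g-2+n$, which always holds. So for $e=1$ the integral is the value at $b_1=c_\Gamma(a)$ when $c_\Gamma(a)>0$, and zero otherwise. It is continuous thanks to the factor $b_1$. For $e=2$ we integrate in one variable between continuous piecewise affine bounds. This preserves continuity and piecewise polynomiality, and raises the degree by at most one. The claim follows.

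\sskip

Write $a[t]=(a_1,\ldots,a_{n-1},t)$, and define
\begin{equation}\label{for:def}
s_{g,n,d}(a)\coloneqq\frac{1}{d!}\left(-\frac{\kappa(a[0])}{2}\right)^d+\int_0^{a_n}R_d(a[t])\,dt.
\end{equation}
This function is continuous and piecewise polynomial of degree at most $2d$, has tautological coefficients, and satisfies~\eqref{for:der}.

\sskip

Consider the part of~\eqref{for:step} lying in $H^{2d}$. By induction, we may replace each class on the right side by its limit, with total error $O(1/k)$. A continuous piecewise polynomial function on a polytope is Lipschitz. So for $e=2$, the Riemann sum over $\Delta_\Gamma(a,k)$ differs from the integral by $O(1/k)$. This gives
$$k^{-2d}s_{g,n,d}(a',k)-k^{-2d}s_{g,n,d}(a,k)=\frac1kR_d(a)+O(1/k^2).$$
If $(a,k)$ is admissible, then so is $(a[j/k],k)$ for $0\leq j\leq ka_n$. We add up these steps, of which there are at most $2k$, and obtain
$$k^{-2d}s_{g,n,d}(a,k)=k^{-2d}s_{g,n,d}(a[0],k)+\frac1k\sum_{j=0}^{ka_n-1}R_d(a[j/k])+O(1/k).$$
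By~\eqref{for:initial} and the Lipschitz property of $R_d$, this differs from~\eqref{for:def} by $O(1/k)$. The induction is complete.

\sskip

Comparing~\eqref{for:rate} with~\eqref{for:initial} gives~\eqref{for:small} at the rational points with $|a|<2g-2+n$, and then everywhere by continuity. This proves Theorem~\ref{th:main2}.

\subsection{End of the proof of Theorem~\ref{th:main1}} The function $s_{g,n,d}$ is Lipschitz, so rounding $a$ changes it by $O(1/k)$. The uniform convergence on $\Delta_{g,n}^{\leq2}$ thus follows from~\eqref{for:rate}.

\sskip

Finally, let $a\in\Delta_{g,n}^{\leq2}$ with $a_n<1$. The map from $\mathcal{C}$ to the pull-back of Hassett's universal curve contracts exactly the tails in the divisors $\cZ_i$ with $a_i+a_n\geq1$. The pull-back of $c_1(\omega_{f'})+\sum(1-a_i)[x_i]$ differs from $\ell_0$ by a combination of these divisors, and it has degree $0$ on the contracted tails. It is therefore the class $\ell=\ell_0-\sum b_i[\cZ_i]$ of Section~\ref{ssec:small}. By~\eqref{for:WP} we get $[\omega_{g,n}(a)]=2\pi^2\kappa(a)$, an expression also derived in~\cite{ET}. The last assertion of the theorem is now~\eqref{for:small}. \qed

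\end{document}
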